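# Sharp $L^p\to L^q$ estimates, with all endpoints, for maximal functions associated with nonisotropic dilations of curves and hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(p,q)$ for which the local maximal function along a smooth plane curve, with dilations $(t^{a_1}x_1,t^{a_2}x_2)$, is bounded from $L^p$ to $L^q$. The only assumption is that the cinematic curvature has no zero of infinite order. For the curves $(x,x^2\phi(x))$ and dilations $(tx_1,t^2x_2)$ studied by Li and Wang, the answer is the closed triangle with vertices $(0,0)$, $(1/2,1/2)$, $(2/5,1/5)$, with only $(1/2,1/2)$ removed. We prove boundedness in the same range, including strong type $(5/2,5)$, for every variable coefficient family of curves with nonzero cinematic curvature, and for a class of hypersurfaces in $\mathbb R^3$ whose Gaussian curvature may vanish.

## 1. Introduction

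By the theorems of Stein [St] and Bourgain [Bo], the spherical maximal function is bounded on $L^p(\mathbb R^n)$ exactly when $p>n/(n-1)$. If the radii are restricted to $[1,2]$, it also improves integrability. In the plane the relevant set is
$$\Delta=\Big\{\Big(\frac1p,\frac1q\Big):\ \frac1{2p}\le\frac1q\le\frac1p,\ \ \frac1q\ge\frac3p-1\Big\}\setminus\Big\{\Big(\frac12,\frac12\Big)\Big\}.$$
Schlag [Sc] proved boundedness in the interior of $\Delta$. Schlag–Sogge [SS] extended this to variable families of curves satisfying the cinematic curvature condition of Sogge [So]. For circles, Lee [L1] obtained all of $\Delta$ except $(2/5,1/5)$, and Lee–Zhao [LZ] recently obtained that vertex. Both endpoint proofs use bilinear restriction estimates for the exact light cone and its Lorentz symmetry.

Maximal functions along curves of finite type were studied by Iosevich [Io] and, for nonisotropic dilations, by Li [Li]. Li–Wang [LW] considered
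$$\sup_{t\in[1,2]}\Big|\int f(y_1-tx,\ y_2-t^2x^2\phi(x))\,\eta(x)\,dx\Big|,\qquad \phi(0)\ne0,\quad\phi'(0)\ne0,\tag{1.1}$$
whose cinematic curvature vanishes at $x=0$. They proved boundedness for $\frac1{2p}<\frac1q\le\frac1p$, $\frac1q>\frac3p-1$, and left the sharpness of this range open. Li–Wang–Zhai [LWZ] treated curves $(x,c+x^d\phi(x))$ and obtained almost sharp ranges; see also [LW2] and Liu–Yu [LY]. In these results the critical lines are excluded.

Here we find the exact range, and we do not restrict the position of the curve or of its tangent at a degenerate point. The results for curves are in Subsection 1.1, and those for surfaces are in Subsection 1.2.

### 1.1. Main theorems for curves in $\mathbb R^2$

Let $\psi$ be smooth near a compact interval $I$ of positive length. Let $a_1,a_2>0$ and $a=a_2/a_1$. Define
$$\mathcal M_\psi f(y)=\sup_{t\in[1,2]}\int_I\big|f(y_1-t^{a_1}x,\ y_2-t^{a_2}\psi(x))\big|\,dx .$$
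The normal velocity and the cinematic curvature of the dilated curves are measured by
$$V=a\psi-x\psi',\qquad K=\psi''V''-\psi'''V'=(a-2)(\psi'')^2-(a-1)\psi'\psi'''.$$
If $K$ vanishes to finite order at $x_0$, then so do $\psi''$ and $V$. Let $n$, $d-2$ and $j$ be the orders of vanishing of $K$, $\psi''$ and $V$ at $x_0$, where order $0$ means that the function does not vanish. Put
$$e=\begin{cases}0,&(a-1)\psi'(x_0)=0,\\ d-1,&(a-1)\psi'(x_0)\ne0,\end{cases}\qquad m=n+e-2d+4 .$$

**Theorem 1.1.** *Assume that $K$ has no zero of infinite order in $I$, and let $1\le p,q\le\infty$. Then $\mathcal M_\psi$ is bounded from $L^p(\mathbb R^2)$ to $L^q(\mathbb R^2)$ if and only if $(1/p,1/q)\in\Delta$ and, at every zero of $K$ in $I$,*
$$\frac{d+1}p-\frac{d+1}q\le1,\qquad\frac{d+m+1}p-\frac{m+j+e+1}q\le1,\tag{1.2}$$
*the second inequality being strict if $p=q$.*

**Corollary 1.2.** *Let $\psi=c+x^d\phi(x)$ with $d\ge2$ and $\phi(0)\ne0$. Put $m=0$ if $a\neq d$. If $a=d$, assume that $\phi-\phi(0)$ vanishes at $0$ to a finite order $m$. Let $I$ be a small neighborhood of $0$. Then $\mathcal M_\psi:L^p\to L^q$ is bounded if and only if $(1/p,1/q)\in\Delta$ and*

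* *$\frac1p-\frac1q\le\frac1{d+1}$, when $c=0$;*
* *$\frac{d+m+1}p-\frac{m+1}q\le1$ and $p>d$, when $c\ne0$.*

*In particular, if $\eta\ge0$ is a bump function with small support and $\eta(0)>0$, then (1.1) is bounded exactly on $\Delta$.*

Indeed, $e=0$ and $V-ac$ vanishes to order $d+m$. Since $K=(\psi'')^2(V'/\psi'')'$, we get $n=m+2d-4$. Also $j=d+m$ if $c=0$, and $j=0$ otherwise. It remains to delete the redundant inequalities in (1.2). When $n=0$, the listed conditions hold on all of $\Delta$.

**Remark 1.3.** The assumption on $K$ cannot be dropped. Adding rapidly decreasing bumps to $x^2$ produces a smooth function $x^2\phi(x)$, with $\phi(0)=1$, which equals $x^2+\epsilon_k$, $\epsilon_k>0$, on intervals tending to $0$. For $a=2$, the dilates of such an arc lie on distinct vertical translates of one parabola. Testing on thin neighborhoods of a parabolic arc shows that no estimate with $p<\infty$ holds.

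Away from the zeros of $K$ we use the following theorem, which needs neither translation invariance nor rotational curvature. Write $z=(y,t)\in\mathbb R^2\times\mathbb R$.

**Theorem 1.4.** *Let $\eta\in C_0^\infty(\mathbb R^3\times\mathbb R)$. Let $\gamma(z,x)$ be real and smooth, with*
$$\det(\nabla_z\gamma,\ \nabla_z\gamma_x,\ \nabla_z\gamma_{xx})\neq0\quad\text{on }\operatorname{supp}\eta.\tag{1.3}$$
*Then for all $(1/p,1/q)\in\Delta$,*
$$\Big\|\sup_t\Big|\int f(x,\gamma(y,t,x))\,\eta(y,t,x)\,dx\Big|\Big\|_{L^q(dy)}\le C\|f\|_p .$$
*The constant is locally uniform when $\gamma$ depends smoothly on a parameter.*

For $\gamma=y_2-g(y_1-x,t)$, the determinant in (1.3) is, up to sign,
$$g_{xx}g_{xxt}-g_{xxx}g_{xt}.\tag{1.4}$$

There are three dyadic parameters in the proof: the frequency, the angle between interacting waves, and the distance to a zero of $K$. At a vertex, all three sums can be critical at once. We proceed as follows.

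(i) We dominate the average pointwise by bilinear terms, using a form of the Bourgain–Guth argument [BG] that loses nothing from one scale to the next.

(ii) Lee's variable coefficient bilinear theorem [L2], also used in [LW], has an $\epsilon$-loss. We remove it in the spirit of Tao–Vargas [TV]. The same device gives a bound over all scales together, in $\ell^{q_1}$ with $q_1<q$.

(iii) The pieces coming from different scales live on almost disjoint sets. Since $q_1<q$, this gives a strong type estimate. Almost disjointness of near-extremizers was exploited by Christ [Ch]. Lee–Zhao [LZ] also sum at the critical exponent by means of a gain between scales, which they obtain from bilinear restriction and decoupling.

Section 2 reduces the positive results to two auxiliary theorems, which are proved in Section 3. The necessary conditions are in Section 4.

### 1.2. Main theorem for surfaces in $\mathbb R^3$

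Let $a_1,a_2,a_3>0$, let $\Phi$ be smooth, and put
$$\mathcal Mf(y)=\sup_{t\in[1,2]}\int_U\big|f\big(y-(t^{a_1}x_1,t^{a_2}x_2,t^{a_3}\Phi(x))\big)\big|\,dx .$$

**Theorem 1.5.** *(a) Suppose that $(a_3-2a_2)(\partial_2^2\Phi)^2\ne(a_3-a_2)\,\partial_2\Phi\,\partial_2^3\Phi$ at the origin, and that $U$ is a small neighborhood of the origin. Then $\mathcal M:L^p\to L^q$ is bounded on all of $\Delta$.*

*(b) If $\Phi(x)=\psi(x_2)$ and $U=[-1,1]\times I$, then $\mathcal M$ is bounded for exactly the same $(p,q)$ as $\mathcal M_\psi$ with dilation exponents $a_2,a_3$.*

Part (a) includes the hypothesis $\partial_2\Phi(0)=0$, $\partial_2^2\Phi(0)\ne0$, $2a_2\ne a_3$ of [LW]. By (b) with $\Phi=x_2^2$, the set $\Delta$ is optimal for this class, although an individual surface may have a larger range. Part (b) also gives the exact range for the surfaces treated in [LW] when $2a_2=a_3$.

*Proof.* The substitution $u=t^{a_1}x_1$ gives
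$$\mathcal Mf(y)\lesssim\int_{|u|\le u_0}M_u[f(y_1-u,\cdot)](y_2,y_3)\,du,$$
where $M_u$ is the planar maximal operator along the graphs of $g(x,t)=t^{a_3}\Phi(t^{-a_1}u,t^{-a_2}x)$. In (a), the hypothesis says that (1.4) is nonzero at $u=x=0$ for every $t$. Theorem 1.4, applied on unit squares, then bounds $M_u$ uniformly for small $u$. In (b), $M_u$ is comparable to $\mathcal M_\psi$. Minkowski's and Young's inequalities give the upper bounds. For the converse in (b), test on $\mathbf 1_{[-C,C]}(y_1)f_0(y_2,y_3)$. ∎

## 2. Proof of Theorem 1.4 and of sufficiency in Theorem 1.1

The operators are positive, so we take $0\le f\in C_0^\infty$. They are also local, so for $p\le q$ it suffices to estimate them on unit squares. If $p=q<\infty$ satisfies our conditions, then so does $(p,\tilde q)$ with $\tilde q$ slightly larger than $p$, and Hölder's inequality applies. The case $p=q=\infty$ is trivial. Hence we assume
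$$2<p<q\le2p,\qquad 1-\tfrac3p+\tfrac1q\ge0 .$$

We linearize the supremum by a measurable function $t(y)$. For $P\subset\mathbb R^3$ put $E_P=\{y:(y,t(y))\in P\}$. Then $E_P\cap E_{P'}\subset\pi(P\cap P')$, where $\pi(y,t)=y$. The letters $r,\lambda,\theta,\Xi$ denote powers of $2$.

### 2.1. Two auxiliary theorems

Let $Z\subset\mathbb R^3$ be a Borel set, let $S\subset\operatorname{int}S'$ be compact intervals, and let $0<\varepsilon\le1$. We call a smooth real function $h$ on $Z\times S'$ *$\varepsilon$-admissible* if $|\partial_s^kh|\le C_k$ for $k\ge2$ and there is a smooth $h_0(s)$ with the following property. Put $\tilde h=(h-h_0)/\varepsilon$. For each $s_0\in S'$, the vector $W=(\tilde h_s,\tilde h,\tilde h_{ss})(z,s_0)$ satisfies $|W_3|\le C_0$ and
$$\tilde h(z,s_0+u)=W_2+W_1u+\tfrac12W_3u^2+u^3G(W,u).\tag{2.1}$$
Here $G\in C^\infty(\mathbb R^4)$ may depend on $s_0$, and $|\partial^\alpha G|\le C_{|\alpha|}$.

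For such $h$ and $\lambda\ge1$, consider
$$\mathcal Ff(z)=\lambda^{-1/2}\int e^{i\xi_2h(z,\xi_1/\xi_2)}\,\mathfrak a(z,\xi_1/\xi_2,\xi_2/\lambda)\,\hat f(\xi)\,d\xi,\tag{2.2}$$
where the functions $\mathfrak a(z,\cdot,\cdot)$ are supported in $S\times[C_0^{-1},C_0]$ and bounded in $C^\infty$.

Fix a small constant $\theta_0$. Let $\theta_*$ be the smallest $\theta\le\theta_0$ with $\lambda\varepsilon\theta^2\ge1$, and let $\theta_*=\theta_0$ if there is none. For $\theta_*\le\theta\le\theta_0$ put
$$\mu=\max(1,\lambda\varepsilon\theta^2).$$
For a dyadic interval $\tau$, let $\omega_\tau$ be the convolution of $\mathbf 1_\tau$ with a standard mollifier supported in $[-\theta_*/4,\theta_*/4]$. Define $\mathcal F_\tau$ by inserting $\omega_\tau(\xi_1/\xi_2)$ in (2.2). We keep only those $\tau$ for which $\operatorname{supp}\omega_\tau$ meets $S$.

Two intervals $\tau_1,\tau_2$ of length $\theta>\theta_*$ form a *pair* if $\theta\le\operatorname{dist}(\tau_1,\tau_2)\le4\theta$. For $\theta=\theta_*$ they form a pair if $\tau_1=\tau_2$. Given a pair, let $s_0$ be the left endpoint of $\tau_1$. The *planks* of the pair are the nonempty preimages of half-open unit lattice cubes under
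$$z\mapsto\lambda\varepsilon(\theta W_1,\ W_2,\ \theta^2W_3).\tag{2.3}$$
Thus, for $k=0,1,2$, the function $\partial_s^kh(\cdot,s_0)$ varies by at most $(\lambda\theta^k)^{-1}$ on a plank. Let $\mathcal P_\theta$ be the family of all planks at scale $\theta$, each labelled by its pair. Given points $z_P\in P$, put $L_P^if=\mathcal F_{\tau_i}f(z_P)$ for $i=1,2$.

**Theorem 2.1.** *Given $f$, the points $z_P$ can be chosen so that*
$$|\mathcal Ff|\lesssim\sum_{\theta_*\le\theta\le\theta_0}\ \sup_{P\in\mathcal P_\theta}|L_P^1f\,L_P^2f|^{1/2}\,\mathbf 1_P.\tag{2.4}$$
*For every choice of points and every $\theta$, the family $\mathcal P_\theta$ satisfies*
$$\begin{gathered}|L^i_Pf|\lesssim A\|f\|_\infty,\\ \mu^{-1}\|L_P^1f_1\,L_P^2f_2\|_{\ell^1_P}+\|L_P^1f_1\,L_P^2f_2\|_{\ell^{7/4}_P}\lesssim B^2\|f_1\|_2\|f_2\|_2,\end{gathered}\tag{2.5}$$
*with $A=\theta$ and $B=(\lambda\theta)^{1/2}$. The constants do not depend on $\varepsilon,\lambda,\theta$.*

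**Theorem 2.2.** *Let $2<p<q\le2p$. For $\nu$ in a subset of $\mathbb Z^3$, let $\mathcal P_\nu$ be a countable family. To each $P\in\mathcal P_\nu$ attach a measurable set $E_P\subset\mathbb R^2$ and functionals $L_P^if=\int fk_P^i$ with Schwartz kernels. Assume that $\mathcal P_\nu$ satisfies (2.5), uniformly in $\nu$, with parameters $A_\nu$, $B_\nu$ and $\mu_\nu\ge1$. Assume also that there are $\kappa>0$ and $v_\nu>0$ such that, for all $\nu,\nu'$, $P\in\mathcal P_\nu$, $P'\in\mathcal P_{\nu'}$ and $i=1,2$,*
$$|\langle k_P^i,k_{P'}^i\rangle|\lesssim2^{-\kappa|\nu-\nu'|}B_\nu B_{\nu'},\tag{2.6}$$
$$|E_P\cap E_{P'}|\lesssim2^{-\kappa|\nu-\nu'|}(v_\nu v_{\nu'})^{1/2}.\tag{2.7}$$
*Put $\mathcal C_\nu=A_\nu^{1-2/p}B_\nu^{2/p}v_\nu^{1/q}\mu_\nu^{2/q-1/p}$. Then*
$$\Big\|\sum_\nu\sup_{P\in\mathcal P_\nu}|L_P^1f\,L_P^2f|^{1/2}\,\mathbf 1_{E_P}\Big\|_q\lesssim\sup_\nu\mathcal C_\nu\cdot\|f\|_p .$$

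We assume these theorems for the rest of this section.

### 2.2. Proof of Theorem 1.4

It suffices to treat $\mathcal Af(z)=\int f(x,\gamma(z,x))\eta(x)\,dx$, where $z$ lies in a small ball $Z$ and $\eta\ge0$ has small support. A measure preserving change of variables in $f$ replaces $\gamma$ by $\gamma+Cx^2$, so we may assume $\gamma_{xx}\ne0$.

Let $x_c(z,s)$ solve $s+\gamma_x=0$, and put $h=sx_c+\gamma(z,x_c)$. Fourier inversion and stationary phase give
$$\mathcal Af=2\operatorname{Re}\sum_{\lambda\ge1}\mathcal F^\lambda f+O(\|f\|_p),$$
with $\mathcal F^\lambda$ of the form (2.2).

Since $\nabla_zh=(\nabla_z\gamma)(z,x_c)$, the Jacobian of $z\mapsto(h_s,h,h_{ss})(z,s_0)$ is $\pm(\partial_sx_c)^3$ times the determinant (1.3). If $Z$ and $S'$ are small, this map therefore has a left inverse that is smooth on $\mathbb R^3$, with derivatives bounded uniformly in $s_0$. By Taylor's formula, $h$ is $1$-admissible with $h_0=0$.

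We apply Theorems 2.1 and 2.2 with
$$\nu=(\log_2\lambda,\log_2\theta,0),\qquad w=(\lambda\theta)^{-1},\qquad H=(\lambda\theta^2)^{-1}\lesssim1,\qquad v=wH .$$
Then $\mathcal C_\nu\sim\theta^{1-3/p+1/q}\le1$. By Plancherel's theorem, the inner product in (2.6) vanishes unless $\lambda\sim\lambda'$, and it is then $O(\lambda\min(\theta,\theta'))$. This gives (2.6).

For (2.7), note that $\pi P$ lies in the $O(w)$-neighborhood of a curve $c:[0,H]\to\mathbb R^2$ with $|c'|+|c''|\lesssim1$. Hence $|\pi P|\lesssim v$. We claim that every disc $D$ of radius $\varrho\lesssim H$ satisfies
$$|\pi P\cap D|\lesssim v\,(\varrho/H)^{1/2}.\tag{2.8}$$
This is clear if $\varrho\le w$. Otherwise cut $[0,H]$ into $O((H/\varrho)^{1/2})$ intervals of length $O(\varrho^{1/2})$. On each of them, either $|c'|\lesssim\varrho^{1/2}$, or $c'$ differs from its initial value by at most half the length of that value. In both cases, the part of the arc within $O(\varrho)$ of $D$ lies in a subarc of length $O(\varrho)$. Each interval thus contributes $O(w\varrho)$, which proves (2.8).

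If $H'\le H$, then $\pi P'$ lies in a disc of radius $O(H')$. So $|E_P\cap E_{P'}|\lesssim\min(v',v(H'/H)^{1/2})$. After division by $(vv')^{1/2}$, this decays geometrically in both $|\log(H/H')|$ and $|\log(v/v')|$. Hence (2.7) holds, and Theorem 1.4 follows. ∎

### 2.3. Reductions for Theorem 1.1

Replace $t^{a_1}$ by $t\in[1,2^{a_1}]$. Put $\delta_ty=(ty_1,t^ay_2)$ and $\Gamma(x)=(x,\psi(x))$. The curve $\delta_t\Gamma$ is the graph of $g(x,t)=t^a\psi(x/t)$, for which (1.4) equals $t^{2a-5}K(x/t)$. By Theorem 1.4, we need only treat a small neighborhood of one of the finitely many zeros $x_0$ of $K$.

**The invariants.** The identities $V'=(a-1)\psi'-x\psi''$ and $(V'/\psi'')'=K/(\psi'')^2$ leave three possibilities.

* If $e=0$, then $V'/\psi''$ is smooth. So $m\ge0$, and $j=0$ or $j\ge d-1$.
* If $e>0$ and $d=2$, then $m=n+1$.
* If $e>0$ and $d\ge3$, then $V'(x_0)\ne0$. So $j\le1$, $n=d-3$ and $m=0$.

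Call $x_0$ *fast* if $j\in\{0,d-1\}$, and *slow* otherwise. At a slow point, $V'/\psi''$ has the nonzero order $j+1-d$, so $n=j+d-4$. It follows that
$$j+e=d+m\quad\text{(slow)},\qquad j+e\le\min(d,\ d+m-1)\quad\text{(fast)}.\tag{2.9}$$
The integer $l=n-2d+5=1+m-e$ is never zero, and a fast point with $l<0$ has $j=0$. If $x-x_0\sim r$ and $x'-x_0\sim r'\ll r\ll1$, then
$$\Big|\int_{x'}^xK/(\psi'')^2\Big|\gtrsim\max(r^l,r'^{\,l}),\tag{2.10}$$
since the integrand has constant sign and order $l-1$.

**Decomposition.** Let $\chi_0\ge0$ be an even bump function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\chi=\chi_0-\chi_0(2\,\cdot)$. For a small $r_0$, we must estimate
$$\int f\big(y-\delta_t\Gamma(x_0+x/t)\big)\chi_0(x/r_0)\,dx .$$
Split $f$ into radial Littlewood–Paley pieces $f_\Xi$, $\Xi\ge r_0^{-d}$, and a low frequency part. The latter is handled by Young's inequality. Let $r_\Xi$ be the least $r$ with $r^d\Xi\ge1$. For $f_\Xi$ we write
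$$\chi_0(x/r_0)=\chi_0(x/r_\Xi)+\sum_{r_\Xi<r\le r_0}\chi(x/r),$$
and index the pieces by $r$ and $\lambda=r^d\Xi\ge1$. The two halves of $\chi$ are treated separately and in the same way, so we keep only the half supported in $[1/2,2]$.

Put $b(t)=t^{a-1}\psi'(x_0)$. This is constant if $e=0$, and $|b'|\sim1$ otherwise. Divide the range of $t$ into intervals $T=[t_0,t_0+c_0r^e)$, where $c_0$ is a small constant. Let
$$\Lambda Y=\Lambda_TY=(rY_1,\ b(t_0)rY_1+r^dY_2).$$
Writing $\psi(x_0+x)=\psi(x_0)+\psi'(x_0)x+x^d\phi(x)$, we have
$$\delta_t\Gamma(x_0+rX/t)=\delta_t\Gamma(x_0)+\Lambda(X,\tilde g(X,t)),$$
$$\tilde g=r^{1-d}(b(t)-b(t_0))X+t^{a-d}X^d\phi(rX/t).$$
The function $\tilde g$ is bounded in $C^\infty$ in the variables $X$ and $\tilde t=(t-t_0)/r^e$. Also $|\tilde g_X|\sim|\tilde g_{XX}|\sim1$ for $1/5\le X\le5$ and $|\tilde t|\le2c_0$.

Let $S$ and $S'$ be the images of $[1/3,3]$ and $[1/4,4]$ under $-\tilde g_X(\cdot,t_0)$. By stationary phase, on $Z=\mathbb R^2\times T$ each piece equals
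$$2\operatorname{Re}\,r\mathcal F(f\circ\Lambda)(z)+\mathcal Rf(z),$$
where $\mathcal F$ has the form (2.2) and
$$\mathcal Rf(z)=r\int e^{i\xi\cdot(y-\delta_t\Gamma(x_0))}\,\mathfrak r(t,\Lambda^*\xi)\,\hat f_\Xi(\xi)\,d\xi .\tag{2.11}$$
The functions $\mathfrak r(t,\cdot)$ are bounded in the Schwartz class. The piece with $\chi_0(x/r_\Xi)$ is entirely of the form (2.11), because there the second coordinate of $\Lambda^*\xi$ is $O(1)$. Since $|\Lambda^*\xi|\gtrsim\lambda$ on the support of $\hat f_\Xi$, we may insert a cutoff and assume that even $\lambda\mathfrak r$ is bounded in the Schwartz class.

**The phase.** Let $\rho(t,\sigma)$ be the abscissa of the point where our branch of $\delta_t\Gamma$ has slope $\sigma$. Put $N(t,\sigma)=g(\rho,t)-\sigma\rho$. The phase of $\mathcal F$ is
$$h(z,s)=r^{-d}\big(y_2-\sigma y_1-N(t,\sigma)\big),\qquad\sigma=b(t_0)-r^{d-1}s .$$
In terms of the frequency $\xi$ of $f$, we have $\sigma=-\xi_1/\xi_2$. With $x=\rho/t$, so that $x-x_0\sim r$, differentiation gives
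$$N_\sigma=-\rho,\qquad N_t=t^{a-1}V(x),\qquad\rho_t=-\frac{V'(x)}{\psi''(x)},\qquad N_{t\sigma\sigma}=t^{1-a}\frac{K(x)}{\psi''(x)^3}.\tag{2.12}$$
Thus $h_{ss}=1/\tilde g_{XX}$ does not depend on $y$, and
$$r^{-m}\partial_{\tilde t}h_{ss}=-t^{1-a}\,\frac{r^{-n}K(x)}{(r^{2-d}\psi''(x))^3}.$$
The right side is bounded in $C^\infty$ in $(\tilde t,s)$ and bounded away from zero.

Take $\varepsilon=r^m$ and $h_0(s)=h(0,t_0,s)$. Then $\tilde h_{ss}$ is bounded in $C^\infty$, and $\tilde t$ is a smooth function of $W_3$, with uniform bounds. Taylor's formula gives (2.1), with $G$ depending only on $(W_3,u)$ and extended by a cutoff. So $h$ is $r^m$-admissible.

Apply Theorem 2.1. For $\nu=(\log_2r,\log_2\lambda,\log_2\theta)$, let $\mathcal P_\nu$ consist of the planks coming from all the intervals $T$, with $L_P^if=r\mathcal F_{\tau_i}(f\circ\Lambda)(z_P)$. The functionals belonging to $T$ depend only on $\hat f$ in the sector $|\sigma-b(t_0)|\lesssim r^{d-1}$, and these sectors have bounded overlap. By the Cauchy–Schwarz inequality, $\mathcal P_\nu$ satisfies (2.5) with
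$$A=r\theta,\qquad B=(r^{1-d}\lambda\theta)^{1/2},\qquad\mu=\max(1,\lambda r^m\theta^2).\tag{2.13}$$

### 2.4. Interaction of different scales

Call $\nu$ *high* if $\lambda r^m\theta_0^2\ge1$, and *low* otherwise. For high $\nu$ we have $\mu=\lambda r^m\theta^2$. For low $\nu$ we have $\theta=\theta_0$ and $\mu=1$.

**Lemma 2.3.** *Estimate (2.6) holds if $\nu,\nu'$ are both high or both low.*

*Proof.* The multiplier defining $L_P^i$ has size $O(r\lambda^{-1/2})$. It is supported where $|\xi|\sim\xi_2\sim\Xi$ and $\sigma$ lies in an interval of length $O(\Theta)$, where $\Theta=r^{d-1}\theta$. Hence
$$\mathcal I:=|\langle k_P^i,k_{P'}^i\rangle|/(BB')$$
vanishes unless $\Xi\sim\Xi'$, and $\mathcal I\lesssim\min(\Theta/\Theta',\Theta'/\Theta)^{1/2}$. This settles the low case. In the high case it remains to prove $\mathcal I\lesssim(r'/r)^{1/4}$ for $r'\ll r$.

If $e=0$, the supports are disjoint, since $|\sigma-b|\sim r^{d-1}$. Let $e>0$. For fixed $\sigma=t^{a-1}\psi'(x)$ we have $dt/dx=t\psi''/((1-a)\psi')$. By (2.12) and (2.10), the times $t,t'$ of $z_P,z_{P'}$ therefore satisfy
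$$|N_{\sigma\sigma}(t,\sigma)-N_{\sigma\sigma}(t',\sigma)|\gtrsim\max(r^l,r'^{\,l})$$
on the common support. The amplitudes and the functions $\omega_\tau$ have uniformly bounded variation in $\sigma$. So van der Corput's lemma gives
$$\mathcal I\lesssim\big(\Xi\,\Theta\Theta'\max(r^l,r'^{\,l})\big)^{-1/2}.$$
Finally, $\Xi\Theta^2r^l=\mu\ge1$, and likewise for $\nu'$. Hence $\mathcal I\lesssim(r'/r)^{|l|/4}$. ∎

**Lemma 2.4.** *Estimate (2.7) holds for all $\nu,\nu'$, with*
$$v=wH,\qquad w=\frac r{\lambda\theta},\qquad H=\frac{r^{j+e-m}}{\lambda\theta^2}.$$

*Proof.* Let $\sigma$ be the slope corresponding to the point $s_0$ of $P$, and put $U_\sigma=y_2-\sigma y_1$. On $P$, the time $t$ lies in an interval $J\subset T$ with $|J|\lesssim r^e/\mu$, and
$$y_1=\rho(t,\sigma)+\text{const}+O(w),\qquad U_\sigma=N(t,\sigma)+\text{const}+O(r^d/\lambda).\tag{2.14}$$
By (2.12), $|N_t|\sim r^j$ and $|\rho_t|\lesssim r^{j+1-d}$, with $|\rho_t|\sim r^{j+1-d}$ if $j\ge1$. By (2.9), $r^d/\lambda\le r^{d-1}w\le H$. We draw three consequences.

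(G1) On $P$, $U_\sigma$ varies by $O(r^j|J|+r^d/\lambda)=O(H)$, and $y_1$ varies by $O(r^{1-d}H)$.

(G2) On $P$, fixing $U_\sigma$ determines $t$ up to $O(r^{d-1-j}w)$, and hence $y_1$ up to $O(w)$.

(G3) If $j\ge1$, fixing $y_1$ determines $t$ up to $O(r^{d-1-j}w)$, and hence $y_2$ up to $O(r^{d-1}w)$.

Assume that $r'\le r$ and $P\cap P'\neq\emptyset$. The planks share a time, so $|\sigma-\sigma'|\lesssim r^{d-1}$. By (G1), $U_{\sigma'}$ varies by $O(H)$ on $P$, and $U_\sigma$ varies by $O((r/r')^{d-1}H')$ on $P'$. Let $\Omega=|\pi(P\cap P')|$. Fubini's theorem and (G2) give
$$\Omega\lesssim\min\big(wH,\ w'H',\ w'H,\ (r/r')^{d-1}wH'\big).\tag{2.15}$$
So $\Omega/(vv')^{1/2}$ decays geometrically in $|\log(w/w')|$ and $|\log(H/H')|$, up to a factor $(r/r')^{d-1}$. The map $\nu\mapsto\log_2(r,w,H)$ is linear and invertible. By taking a weighted geometric mean, it therefore suffices to prove
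$$\Omega^2\lesssim(r'/r)\,vv'\qquad\text{for }r'\ll r.\tag{2.16}$$

Suppose first that $j\ne d-1$. On $P$ we have
$$U_{\sigma'}=N+(\sigma-\sigma')\rho+\text{const}+O(r^{d-1}w).$$
For $t\in J$,
$$\sigma-\sigma'=t^{a-1}(\psi'(x)-\psi'(x_0))+O\big((c_0+r'/r)r^{d-1}\big).$$
Hence, by (2.12),
$$N_t+(\sigma-\sigma')\rho_t=t^{a-1}V(x)\Big(1-\frac j{d-1}+O(r+c_0+r'/r)\Big),$$
which has size $r^j$. As in (G2), we obtain the following.

(G4) If $j\ne d-1$, fixing $U_{\sigma'}$ on $P$ determines $y_1$ up to $O(w)$. In particular $\Omega\lesssim wH'$.

*Slow points.* By (G3) for $P'$ and (G1) for $P$, we have $\Omega\lesssim(r'/r)^{d-1}w'H$. Multiplying this by the bound in (G4) gives (2.16).

*Fast points.* We have $w\le r^{l-j}H$ and, by (2.9), $r^d/\lambda\le rH$. The same holds for $P'$. On $P\cap P'$, the difference $\rho(t,\sigma)-\rho(t,\sigma')$ varies by $O(w+w')$. By (2.12), its derivative on $J\cap J'$ is, up to sign, the integral in (2.10). Consequently $U_{\sigma'}$ varies on $P\cap P'$ by at most
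$$H_*\lesssim\frac{r'^{\,j}(w+w')}{\max(r^l,r'^{\,l})}+r'H'.$$

If $l>0$, then $H_*\lesssim(r'/r)(1+w/w')H'$, so
$$\Omega\lesssim w'H_*\lesssim(r'/r)(w+w')H'.$$
Multiplying by $\Omega\lesssim\min(w,w')H$, from (2.15), gives (2.16).

If $l<0$, then $j=0$ and $H_*\lesssim(r'/r)\big((1+w'/w)H+H'\big)$. By (G2) and (G4),
$$\Omega\lesssim\min(w,w')H_*\lesssim(r'/r)\,w'(H+H').$$
Multiplying by $\Omega\lesssim w\min(H,H')$, from (2.15) and (G4), gives (2.16). ∎

### 2.5. Summation

By (1.2), the following numbers are nonnegative:
$$\alpha_1=1-\frac{d+1}p+\frac{d+1}q,\qquad\alpha_2=1-\frac{d+m+1}p+\frac{m+j+e+1}q .$$
By (2.13),
$$\mathcal C_\nu=r^{1-(d+1)/p}\lambda^{1/p}\theta^{1-1/p}\mu^{2/q-1/p}v^{1/q}.$$
We apply Theorem 2.2 to each of the following groups of terms.

*High terms.* Lemmas 2.3 and 2.4 apply, and $\mathcal C_\nu=r^{\alpha_2}\theta^{1-3/p+1/q}\le1$.

*Low terms at a slow point.* The same lemmas apply, and $\mathcal C_\nu\sim r^{\alpha_1}\lambda^{1/p-2/q}\le1$.

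*Low terms at a fast point.* Since $j+e\le d$, (G1) and (G2) give the better bound $|\pi P|\lesssim v:=r^{1+j+e}/\lambda$. Fix the value of $\lambda r^m$, and use $\log_2r$ as the index. Then $v$ is a constant multiple of a positive power of $r$, so (2.7) follows from $|E_P\cap E_{P'}|\lesssim\min(v,v')$. We obtain $\mathcal C_\nu\sim r^{\alpha_2}(\lambda r^m)^{1/p-1/q}$. The resulting bounds are summable over the dyadic values $\lambda r^m\lesssim1$.

*Remainders.* Fix $\lambda$, and again use $\log_2r$ as the index. In place of planks, take the sets $P$ on which $t\in T$ and $\Lambda_T^{-1}(y-\delta_t\Gamma(x_0))$ lies in a given unit lattice square. Put $L_P^1f=L_P^2f=\lambda\mathcal Rf(z_P)$, where $|\mathcal Rf(z_P)|$ is at least half the supremum over $P$. Then $|L_P^if|\lesssim r\|f\|_\infty$. Schur's test gives
$$\sum_P|L_P^if|^2\lesssim r^{1-d}\sum_T\int(1+|\Lambda_T^*\xi|)^{-2}|\hat f_\Xi(\xi)|^2\,d\xi\lesssim r^{1-d}\|f\|_2^2 .$$
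The last step is trivial if $e=0$. If $e>0$, there are $O(r^{1-d})$ numbers $r(\xi_1+b(t_0)\xi_2)$. They are $\gtrsim1$-separated when $|\xi_2|\gtrsim|\xi|$, and otherwise they all have size $\gtrsim r^{1-d}$.

Thus (2.5) holds with $A=r$, $B^2=r^{1-d}$ and $\mu=1$. The frequency localization gives (2.6). On $P$, (2.14) holds with $\lambda=\theta=1$, $J=T$ and any fixed $s_0\in S$. Hence $|\pi P|\lesssim v:=r^{1+\min(d,j+e)}$, which gives (2.7). Finally, $\mathcal C_\nu\le r^{\alpha_1}+r^{\alpha_2}$. So the remainders with a given $\lambda$ contribute $O(\lambda^{-1}\|f\|_p)$, and we sum over $\lambda\ge1$.

This proves sufficiency in Theorem 1.1. ∎

## 3. Proofs of Theorems 2.1 and 2.2

Both proofs use the next lemma, which rests on a factorization argument as in Douglas [Do].

**Lemma 3.1.** *Let a finite set $\mathcal X$ be partitioned into blocks $Q$. For $x\in\mathcal X$ and $i=1,2$, let $\varphi_x^i$ be a vector of norm at most $1$ in a Hilbert space. Let $\beta\ge1$ and $0<\alpha\le1$. Assume that:*

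*(a) $\sum_{x\in Q}|\langle g_1,\varphi_x^1\rangle\langle g_2,\varphi_x^2\rangle|^\beta\le D(\|g_1\|\|g_2\|)^\beta$ for every block $Q$ and all $g_1,g_2$;*

*(b) $\sum_{x'\notin Q}|\langle\varphi_x^i,\varphi_{x'}^i\rangle|\le\alpha^2/16$ whenever $x\in Q$.*

*If there are unit vectors $g_1,g_2$ with $|\langle g_1,\varphi_x^1\rangle\langle g_2,\varphi_x^2\rangle|\ge\alpha$ for all $x\in\mathcal X$, then $\#\mathcal X\le D(2/\alpha)^\beta$.*

*Proof.* By (b), for all scalars $c_x$,
$$\Big\|\sum_xc_x\varphi_x^i\Big\|^2\le\sum_Q\Big\|\sum_{x\in Q}c_x\varphi_x^i\Big\|^2+\frac{\alpha^2}{16}\sum_x|c_x|^2 .$$
So the functional
$$\Big(\big(\textstyle\sum_{x\in Q}c_x\varphi_x^i\big)_Q,\ \frac\alpha4c\Big)\longmapsto\Big\langle\sum_xc_x\varphi_x^i,\ g_i\Big\rangle$$
is well defined and has norm at most $1$. The Riesz representation theorem gives vectors $g_{i,Q}$ with $\sum_Q\|g_{i,Q}\|^2\le1$ and $|\langle g_i-g_{i,Q},\varphi_x^i\rangle|\le\alpha/4$ for $x\in Q$. Hence $|\langle g_{1,Q},\varphi_x^1\rangle\langle g_{2,Q},\varphi_x^2\rangle|\ge\alpha/2$ on $Q$. Now apply (a), and use $\sum_Q(\|g_{1,Q}\|\|g_{2,Q}\|)^\beta\le1$. ∎

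### 3.1. A bilinear estimate without loss

Write $u=\zeta_1/\zeta_2$. Let $\chi_1,\chi_2\in C_0^\infty(\{\zeta_2>0,\ |u|<10\})$ have $L^2$ norm at most $1$. We call them *separated* if the ranges of $u$ on their supports are disjoint. For $R>0$ and a real smooth function $\mathcal E$, put
$$\mathcal T_ig(x)=\int e^{i\zeta_2\left(x_2+x_1u+\frac12x_3u^2+R\,\mathcal E(x/R,u)\right)}\chi_i(\zeta)g(\zeta)\,d\zeta,\qquad x\in\mathbb R^3 .$$
We use the following case of Lee's theorem.

**Theorem 3.2** ([L2, Theorem 1.2]). *Suppose that $\chi_1,\chi_2$ are separated and that $\mathcal E$ is small in $C^3([-2,2]^3\times[-10,10])$. Then for every $\epsilon>0$ there is $C$ such that, for $R\ge1$,*
$$\int_{[0,R]^3}|\mathcal T_1g_1\,\mathcal T_2g_2|^{5/3}\le CR^\epsilon(\|g_1\|_2\|g_2\|_2)^{5/3}.$$

The rank and separation hypotheses of [L2] are open conditions. They hold for $\mathcal E=0$, because $Q(\zeta)=\zeta_1^2/(2\zeta_2)$ has a Hessian of rank one and
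$$\big\langle(u,1),\ \nabla Q(u,1)-\nabla Q(u',1)\big\rangle=(u-u')^2/2 .$$

For fixed $\epsilon$, one constant $C$ works for all $\mathcal E$ in a $C^\infty$-neighborhood of $0$. Otherwise there would be $\mathcal E_k\to0$ whose best constants tend to infinity. Passing to a subsequence, we may assume that $\mathcal E_k\to0$ as fast as we wish, and that the constant exceeds $k$ already for the regions $RQ_k$, where $Q_k$ is a cube of side $10^{-k}$. A translation in $x$ translates $\mathcal E_k$ and modulates $g_i$. We may thus move the $Q_k$ so that their doubles are disjoint subsets of $[0,1]^3$. Gluing the $\mathcal E_k$ with cutoffs gives a single smooth phase that contradicts Theorem 3.2.

We will also insert amplitudes in $\mathcal T_i$ that depend arbitrarily on $x$ and have bounded derivatives in $\zeta$. By Fourier series, the resulting operator is bounded pointwise by
$$C\sum_{k\in\mathbb Z^2}(1+|k|)^{-3}\,|\mathcal T_i(e^{ick\cdot\zeta}g)(x)|,\tag{3.1}$$
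so all our estimates persist.

**Lemma 3.3.** *Assume $|\partial^\alpha\mathcal E|\le C_\alpha\theta_0$ on $\mathbb R^3\times[-10,10]$, with $\theta_0$ sufficiently small. Let $\mathcal X\subset\{|x_3|\le C_0R\}$ have at most one point in each unit lattice cube. Then*
$$\sum_{x\in\mathcal X}|\mathcal T_ig(x)|^2\lesssim\max(1,R)\,\|g\|_2^2.\tag{3.2}$$
*If $R\ge1$ and $\chi_1,\chi_2$ are separated, then*
$$\|\mathcal T_1g_1\,\mathcal T_2g_2\|_{\ell^{7/4}(\mathcal X)}\lesssim\|g_1\|_2\|g_2\|_2.\tag{3.3}$$

*Proof.* Write $\mathcal T_ig(x)=\langle g,\varphi_x^i\rangle$. The integral $\langle\varphi_x^i,\varphi_{x'}^i\rangle$ has a phase $\zeta_2\Psi(u)$ with $|\Psi|+|\Psi'|+|\Psi''|\gtrsim|x-x'|$, and all derivatives of $\Psi$ are $O(|x-x'|)$. If $|x-x'|\gg|x_3-x_3'|$, the lower bound holds without $\Psi''$. Van der Corput's lemma and integration by parts give
$$|\langle\varphi_x^i,\varphi_{x'}^i\rangle|\lesssim\begin{cases}(1+|x-x'|)^{-1/2}&\text{always},\\ C_k(1+|x-x'|)^{-k}\text{ for every }k&\text{if }|x-x'|\gg|x_3-x_3'|.\end{cases}\tag{3.4}$$
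Applying Schur's test on each horizontal slab of unit height proves (3.2).

Fix $\epsilon=10^{-3}$. On a cube $x^0+[0,\varrho]^3$ with $1\le\varrho\le R$, the operator $\mathcal T_i$ has the same form, up to a unimodular factor in $g$. The parameter $R$ is replaced by $\varrho$, and $\mathcal E$ by
$$(R/\varrho)\big(\mathcal E((x^0+\varrho\,\cdot)/R,u)-\mathcal E(x^0/R,u)\big).$$
This function is $O(\theta_0)$ in $C^\infty$, so Theorem 3.2 applies uniformly. By (3.1) it also applies to $x$-derivatives of $\mathcal T_ig_i$. Sobolev embedding on unit cubes then gives, for every cube $Q$ of side $\varrho$,
$$\sum_{x\in\mathcal X\cap Q}|\mathcal T_1g_1\,\mathcal T_2g_2|^{5/3}\lesssim\varrho^\epsilon(\|g_1\|_2\|g_2\|_2)^{5/3}.\tag{3.5}$$

Let $\|g_i\|_2=1$ and $0<\alpha\le1$. Suppose that $|\mathcal T_1g_1\mathcal T_2g_2|\ge\alpha$ at $M\ge1$ points of $\mathcal X$. Put $\varrho=\min(R,M^2\alpha^{-4})$, and tile $\mathbb R^3$ by cubes of side $\varrho_1=C_1\alpha^{-\epsilon}\varrho$. Some $\varrho_1$-separated family of these cubes contains at least $M/8$ of the points. We use these cubes as blocks in Lemma 3.1.

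By (3.5), condition (a) holds with $\beta=5/3$ and $D\lesssim\alpha^{-3\epsilon}\varrho^\epsilon$. By (3.4), the sum in (b) is $O(M\varrho_1^{-1/2})$ if $\varrho=M^2\alpha^{-4}$, and $O(\varrho_1^{-2/\epsilon})$ if $\varrho=R$. So (b) holds when $C_1$ is large. Therefore
$$M\lesssim\alpha^{-5/3-3\epsilon}(M^2\alpha^{-4})^\epsilon,$$
which gives $M\lesssim\alpha^{-1.7}$. Summing over dyadic $\alpha\le1$ proves (3.3). ∎

### 3.2. Proof of Theorem 2.1

Fix $z$ and write $F_\tau=\mathcal F_\tau f(z)$. This quantity is additive under subdivision of $\tau$. Consider a sum of $F_\tau$ over at most three consecutive intervals of length $2\theta$. Split them into intervals of length $\theta$, and let $\tau_*$ maximize $|F_\tau|$ among these. At most four of them are neither equal nor adjacent to $\tau_*$, and each of those satisfies $|F_\tau|\le|F_\tau F_{\tau_*}|^{1/2}$. What remains is a single sum over at most three consecutive intervals of length $\theta$.

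Start from each of the $O(1)$ intervals of length $\theta_0$, and iterate. At scale $\theta_*$, bound every term by the largest one. We obtain
$$|\mathcal Ff(z)|\lesssim\sum_\theta\max_{\text{pairs of length }\theta}|F_{\tau_1}F_{\tau_2}|^{1/2}.$$
Choosing $z_P$ where $|F_{\tau_1}F_{\tau_2}|$ is at least half its supremum over $P$ gives (2.4).

Since $\theta_*\gtrsim\lambda^{-1/2}$, we can split $\omega_\tau$ into $O(\theta\lambda^{1/2})$ bumps adapted to intervals of length $\lambda^{-1/2}$. On each corresponding $\lambda^{1/2}\times\lambda$ frequency box, the phase minus its linear part has bounded derivatives after rescaling to the unit square. So each piece has a kernel of $L^1$ norm $O(\lambda^{-1/2})$. This proves the first estimate in (2.5).

For the second, fix a pair and substitute $\xi=\lambda(s_0\zeta_2+\theta\zeta_1,\zeta_2)$. Absorb $\omega_{\tau_i}$ and $e^{i\xi_2h_0}$ into the input. By (2.1), $L_P^if_i$ becomes $(\lambda\theta)^{1/2}\mathcal T_ig_i(x)$, with an amplitude of the kind covered by (3.1). Here $x$ is the image of $z_P$ under (2.3), and
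$$R=\lambda\varepsilon\theta^2,\qquad\mathcal E(x,u)=\theta u^3G(\theta x_1,\theta^2x_2,x_3,\theta u),\qquad\|g_i\|_2\lesssim\|\omega_{\tau_i}\hat f_i\|_2 .$$
The cutoffs $\chi_i$ can be taken from a fixed finite list, and they are separated if $\theta>\theta_*$.

For this pair, (3.2) gives the $\ell^1$ bound. The $\ell^{7/4}$ bound follows from (3.3) if $\theta>\theta_*$. If $\theta=\theta_*$, it follows from the $\ell^1$ bound, since then $\mu\le4$. We sum over the pairs by the Cauchy–Schwarz inequality. ∎

### 3.3. Proof of Theorem 2.2

By monotone convergence, we may assume that there are finitely many $P$ in all.

**Step 1: an $L^2$ estimate over all scales.** Put $\vartheta=2p/q-1\ge0$. Choose
$$1<\beta<\beta_1<q/p,\qquad\beta\le7/4,\qquad(7/\beta-4)/3\le\vartheta .$$
If $q/p>7/4$, take $\beta=7/4$. Otherwise take $\beta$ close to $q/p$, which works because $p<q$ implies $(7p/q-4)/3<2p/q-1$.

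Let $\varphi_P^i=cB_\nu^{-1}\mu_\nu^{-\vartheta/2}\,\overline{k_P^i}$, with $c$ so small that these vectors have norm at most $1$. By (2.5) and Hölder's inequality, each $\mathcal P_\nu$ satisfies condition (a) of Lemma 3.1 with $D\lesssim1$.

Fix unit vectors $f_1,f_2$, and consider the $P$ with $|\langle f_1,\varphi_P^1\rangle\langle f_2,\varphi_P^2\rangle|\ge\alpha$. Each $\mathcal P_\nu$ contains $O(\alpha^{-\beta})$ of them. Restrict $\nu$ to a residue class modulo $M\mathbb Z^3$, where $M=\lceil C\log(2/\alpha)\rceil$. For large $C$, (2.6) gives condition (b), with one block for each $\nu$. By Lemma 3.1, each residue class contains $O(\alpha^{-\beta})$ such $P$. Their total number is thus $O(\alpha^{-\beta}\log^3(2/\alpha))$. Summing over dyadic $\alpha$, we get
$$\big\|B_\nu^{-2}\mu_\nu^{-\vartheta}L_P^1f_1\,L_P^2f_2\big\|_{\ell^{\beta_1}(\nu,P)}\lesssim\|f_1\|_2\|f_2\|_2 .$$

**Step 2: interpolation.** We also have $A_\nu^{-2}|L_P^1f_1L_P^2f_2|\lesssim\|f_1\|_\infty\|f_2\|_\infty$. Apply bilinear complex interpolation with change of weights, giving the $L^2$ estimate the weight $2/p$. With $c_P=|L_P^1fL_P^2f|^{1/2}$ and $q_1=p\beta_1<q$, the result is
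$$\big\|A_\nu^{2/p-1}B_\nu^{-2/p}\mu_\nu^{1/p-2/q}\,c_P\big\|_{\ell^{q_1}(\nu,P)}\lesssim\|f\|_p .$$
Put $D_\nu=v_\nu^{1/q}\|c_P\|_{\ell^{q_1}(\mathcal P_\nu)}$. Then $\|D_\nu\|_{\ell^q}\lesssim\sup_\nu\mathcal C_\nu\cdot\|f\|_p$.

**Step 3: summation in $L^q$.** Let $F_\nu=\sup_{P\in\mathcal P_\nu}c_P\mathbf 1_{E_P}$. We claim that, for some $\kappa'>0$,
$$\int(F_\nu F_{\nu'})^{q/2}\lesssim2^{-\kappa'|\nu-\nu'|}(D_\nu D_{\nu'})^{q/2}.\tag{3.6}$$
Normalize both $\ell^{q_1}$ norms to be $1$. For $k\ge0$, the set $\{2^{-k-1}<F_\nu\le2^{-k}\}$ is covered by $O(2^{kq_1})$ sets $E_P$. By (2.7), each of these has measure $O(v_\nu)$. So the intersection of the level sets with indices $k,k'$ has measure at most
$$C(v_\nu v_{\nu'})^{1/2}\min\big(2^{(k+k')q_1/2},\ 2^{(k+k')q_1-\kappa|\nu-\nu'|}\big).$$
Choose $0<\delta<1$ with $(1+\delta)q_1<q$. The minimum is at most $2^{(k+k')(1+\delta)q_1/2-\delta\kappa|\nu-\nu'|}$. Multiplying by $2^{-(k+k')q/2}$ and summing proves (3.6).

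Finally, let $M=\lceil q\rceil$ and set $\nu_{M+1}=\nu_1$. By Hölder's inequality,
$$\int\Big(\sum_\nu F_\nu\Big)^q\le\int\Big(\sum_\nu F_\nu^{q/M}\Big)^M\le\sum_{\nu_1,\dots,\nu_M}\prod_{i=1}^M\Big(\int(F_{\nu_i}F_{\nu_{i+1}})^{q/2}\Big)^{1/M}.$$
By (3.6) and $\prod_iD_{\nu_i}^{q/M}\le\sum_iD_{\nu_i}^q$, this is $O(\sum_\nu D_\nu^q)$. ∎

## 4. Necessary conditions

Assume that $\mathcal M_\psi:L^p\to L^q$ is bounded. We keep the notation of Subsection 2.3.

**The triangle.** Translation invariance gives $p\le q$. If $f$ is the indicator of the $2\delta$-neighborhood of $-\Gamma(I)$, then $\mathcal M_\psi f\gtrsim1$ for $|y|<\delta$. Hence $\delta^{2/q}\lesssim\delta^{1/p}$, that is, $q\le2p$.

Since $K\not\equiv0$, there is an interior point of $I$ where $\psi''V\neq0$. Let $\sigma$ be the slope of $\Gamma$ there. For $t$ near $1$, consider the points
$$y(\omega,t)=\big(\rho,\ g(\rho,t)\big)+\omega(1,\sigma),\qquad\rho=\rho(t,\sigma).\tag{4.1}$$
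They satisfy $y_2-\sigma y_1=N(t,\sigma)$. So this map is injective, with Jacobian $|N_t|\sim1$.

Let $f$ be the indicator of $\{|y_1|\le2\delta,\ |y_2-\sigma y_1|\le C\delta^2\}$. Then $\mathcal M_\psi f\gtrsim\delta$ at the points (4.1) with $|\omega|\le\delta$. Thus $\delta^{1+1/q}\lesssim\delta^{3/p}$, which gives $\frac1q\ge\frac3p-1$.

The function $|y|^{-1}(\log(1/|y|))^{-1}\mathbf 1_{|y|<1/2}$ belongs to $L^2$. Its maximal function is infinite on $\bigcup_t\delta_t\Gamma(I)$, which has positive measure. This excludes $(1/2,1/2)$.

**The conditions (1.2).** Let $x_0$ be a zero of $K$. After a reflection, $I$ contains a right neighborhood of $x_0$. Let $f$ be the indicator of $\{|y_1|\le2r,\ |y_2-b(1)y_1|\le Cr^d\}$. Taking $t=1$, we get $\mathcal M_\psi f\gtrsim r$ on a set of measure $\gtrsim r^{d+1}$. This gives the first inequality in (1.2).

For the second, take $\sigma=\psi'(x_0+r)$ and $T=[1,1+c_0r^e]$. For $t\in T$ and $|u|\le2c_1r$, with $c_1$ small, put
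$$g_t^*(u)=g(\rho+u,t)-g(\rho,t).$$
With $x=\rho/t$, (2.12) gives
$$\partial_u\partial_tg_t^*(u)=t^{a-2}\psi''(x+u/t)\int_x^{x+u/t}\frac K{(\psi'')^2}=O(r^{d-2+l}).$$
Since $g_t^*(0)=0$ and $l+e=m+1$, we get $g_t^*-g_1^*=O(r^{d+m})$. Also $(g_1^*)'=\sigma+O(r^{d-1})$. Therefore, for $|u|\le c_1r$ and $|\omega|\le c_1r^{m+1}$,
$$g_t^*(u)-\sigma\omega=g_1^*(u-\omega)+O(r^{d+m}).$$

Let $f$ be the indicator of
$$\{-(u,u'):\ |u|\le2c_1r,\ |u'-g_1^*(u)|\le Cr^{d+m}\}.$$
Then $\mathcal M_\psi f\gtrsim r$ at all points (4.1) with $t\in T$ and $|\omega|\le c_1r^{m+1}$. Now $|N_t|\sim r^j$, so these points fill a set of measure $\sim r^{m+1+j+e}$. Hence
$$r^{1+(m+j+e+1)/q}\lesssim r^{(d+m+1)/p},$$
which gives the second inequality in (1.2).

**Strictness on the diagonal.** Suppose that $p=q>2$ and that equality holds in the second inequality of (1.2). Then $p=d-j-e\ge3$. By the list of cases in Subsection 2.3, this forces $e=j=0$ and $p=d$. In particular $b$ is constant. Near the origin put
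$$f(y)=|y_2-by_1|^{-1/d}\big(\log(1/|y_2-by_1|)\big)^{-1},$$
and put $f=0$ elsewhere. Then $f\in L^d$, while $\mathcal M_\psi f=\infty$ at $\delta_t\Gamma(x_0)+\omega(1,b)$ for all $t$ and all small $\omega$. These points form a set of positive measure, because $V(x_0)\ne0$. This completes the proof of Theorem 1.1. ∎
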